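\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[capitalise]{cleveref}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cY{\mathcal{Y}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}

\begin{document}
\title{A Dichotomy for Noisy Computation of\\ Minor-Closed Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy query model of [Feige, Raghavan, Peleg and Upfal, SICOMP 1994], each answer is wrong independently with a fixed probability $p<1/2$. Repetition decides any property of $n$-vertex graphs with $O(n^2\log n)$ edge queries, and [Gu, Li and Xu, COLT 2025] proved that Graph Connectivity needs this many. It is natural to ask which graph problems must pay the logarithm.

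We answer this for every nontrivial minor-closed property. The noisy query complexity is $\Theta(n^2)$ if the graphs with the property have bounded pathwidth, and $\Theta(n^2\log n)$ otherwise. Thus acyclicity, planarity and bounded treewidth all pay the full logarithm, while ``pathwidth at most $k$'' pays only a constant factor. The same boundary determines on which minor-closed classes of inputs Graph Connectivity and $s$-$t$ Connectivity are hard.

The main contribution is the upper bound. A witness against one of these properties can have $\Omega(n)$ edges, and $O(n^2)$ queries are too few to find all edges of even a matching. We give an algorithm that looks harder only at places where the graph found so far appears to end, and we show that on graphs of bounded pathwidth the total extra work is only a constant factor.
\end{abstract}

\section{Introduction}

An algorithm that receives unreliable answers can protect itself by asking each question logarithmically many times. The basic problem of the noisy query model \cite{FRPU94} is to understand when this can be avoided. In this model a query to an input bit returns the wrong value with probability $p\in(0,1/2)$, independently of all other queries. The \emph{noisy query complexity} of a function is the least worst-case expected number of queries needed to compute it with error probability at most $\frac13$.

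The logarithm can be avoided for $\mathrm{OR}$, but not for Parity or Majority \cite{FRPU94}, nor for random functions \cite{RS91,EP98}. Gu, Li and Xu \cite{GLX25} showed that it is needed for all functions of linear total influence and for Graph Connectivity. They also pointed out how little was known about graph problems in this model. Their later work \cite{GLX26} gives a general lower bound in terms of degrees in the sensitivity graph.

Much less is known about algorithms. The main general result is due to Kenyon and King \cite{KK94}: a function of $N$ bits that has a $k$-DNF or a $k$-CNF can be computed with $O(N\log k)$ noisy queries. This gives $O(n^2)$ queries for a graph property defined by finitely many forbidden subgraphs. It gives no improvement over repetition when the witnesses contain long paths or cycles.

\subsection{Minor-closed properties}

A class $\cG$ of graphs is \emph{minor-closed} if it is closed under deleting vertices, deleting edges and contracting edges. We call it \emph{nontrivial} if it contains all edgeless graphs but not all graphs. The input is an $n$-vertex graph $G$, a query asks whether a pair of vertices is an edge, and the task is to decide whether $G\in\cG$.

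\begin{theorem}[Dichotomy for minor-closed properties]\label{thm:main}
Let $\cG$ be a nontrivial minor-closed class. The noisy query complexity of deciding whether $G\in\cG$ is
\begin{enumerate}[label=(\roman*)]
\item $\Theta(n^2)$ if $\cG$ has bounded pathwidth;
\item $\Theta(n^2\log n)$ otherwise.
\end{enumerate}
\end{theorem}

The first case occurs exactly when $\cG$ excludes some forest \cite{RS83}. It includes disjoint unions of paths, disjoint unions of caterpillars, and graphs of pathwidth at most $k$. The second case includes forests, outerplanar graphs, planar graphs, and graphs of bounded genus or treewidth. There is no promise on the input in either case.

One might expect the logarithm to be needed whenever the minimal witnesses have unbounded size. That is the boundary for quantum query complexity: Childs and Kothari \cite{CK12} showed that a minor-closed property needs $\Theta(n^{3/2})$ quantum queries unless it is described by finitely many forbidden subgraphs, and $o(n^{3/2})$ if it is. \cref{thm:main} shows that the boundary for noise is elsewhere. Being a disjoint union of paths can fail only because of a Hamiltonian cycle, and yet it can be decided with $O(n^2)$ noisy queries.

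\subsection{Connectivity}

The algorithm behind \cref{thm:main} uses $\cG$ only to set a few constants. It finds a subgraph of the input that is likely to preserve any given system of boundedly many disjoint paths (\cref{thm:discover}). This also tells us exactly how far the lower bounds of \cite{GLX25} extend.

\begin{theorem}[Connectivity on restricted inputs]\label{thm:conn}
Suppose that the input is promised to lie in a minor-closed class $\cG$. Graph Connectivity and $s$-$t$ Connectivity have noisy query complexity $O(n^2)$ if $\cG$ has bounded pathwidth, and $\Theta(n^2\log n)$ otherwise.
\end{theorem}

The lower bound in \cref{thm:conn} is implicit in \cite{GLX25}, whose hard instances are forests. The upper bound is new.

We count only queries, and the constant in our $O(n^2)$ grows quickly with the pathwidth. A characterization of noisy query complexity for arbitrary Boolean functions remains open. The following two questions seem more accessible.

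\begin{open}
Is the noisy query complexity of Graph Connectivity on graphs of pathwidth $k$ equal to $\Theta(n^2\min\{k,\log n\})$?
\end{open}

\begin{open}
Can every subgraph-closed property of bounded pathwidth that is definable in monadic second-order logic be decided with $O(n^2)$ noisy queries?
\end{open}

\section{Technical overview}

\subsection{Proof overview for the upper bounds}

In a sparse graph we can afford to confirm every apparent edge, so the only danger is to miss edges. If we examine all pairs at a vertex $\ell$ times, then each edge at that vertex is missed with probability at most $2^{-\ell}$. We call $\ell$ the \emph{effort} spent on the vertex. The goal is constant average effort.

\paragraph{Dead ends.}
Suppose that the witness contains a long path. With constant effort we find it in pieces, and the missing edges are at the ends of the pieces. So a vertex at the end of a piece of length $m$ should receive effort about $\log m$.

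Two things complicate this. First, the path may have branches. When an edge is missed, a branch can look like the continuation of the path, and the missing edge then appears to start in the middle of a piece. Second, several paths of the witness may run side by side, joined by rungs or adjacent to common vertices. A missing edge then only lowers the number of disjoint paths that get through.

One rule handles both cases. A \emph{dead end} is a sequence of nested regions, each at least twice as large as the previous one, such that $j$ disjoint paths run inward and fewer than $j$ can leave. The innermost region receives effort proportional to the number of regions.

\paragraph{Correctness.}
A graph of bounded pathwidth can be built in boundedly many levels from two operations: gluing along a bounded set of vertices, and forming a \emph{rope}, which is a chain of connected cells crossed by $j$ disjoint paths. The algorithm does not know this structure, but the analysis uses it. We show that, apart from boundedly many special cells, it is enough to find $j$ paths through every cell. A cell where this fails is the tip of a dead end formed by its neighbors. The more bits it takes to describe the position of the cell, the more regions this dead end has, so a union bound converges. For inputs of large pathwidth, a lemma of Diestel places a witness in a region of small pathwidth and small boundary, and the same analysis applies there.

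\paragraph{Cost.}
At most scales, the graph around a typical edge looks either like the middle of a rope or like many small pieces hanging from a few vertices. Neither picture is consistent with a dead end. We show that the average number of exceptional scales is constant, and that the effort at a vertex is at most proportional to this number. This is where the bound on pathwidth matters. In a complete binary tree, every leaf is the tip of a dead end with logarithmically many regions.

\subsection{Proof overview for the lower bounds}

A minor-closed class of unbounded pathwidth contains all trees. If the class is nontrivial, then adding constantly many random edges to a uniform spanning tree leaves it with constant probability. Consider the edge at which this happens. Before it is added, it could be any of $\Omega(n^2)$ pairs. After it is added, it could be any edge of a long cycle. The second fact forces the algorithm to query this pair $\Omega(\log n)$ times, and the first forces it to do so for a constant fraction of all pairs. This is the phenomenon behind the lower bounds of \cite{GLX25,GLX26}. We give a direct second-moment proof of the form that we need.

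\section{Preliminaries}

Let $\lambda=(1-p)/p$. Constants may depend on $p$ and on the class $\cG$.

We identify an edge set $F$ with the graph it forms on the vertex set of $G$. We call $|F|$ its \emph{mass} and write $V(F)$ for the set of ends of its edges. For a vertex set $Z$, the graph $F-Z$ has vertex set $V(F)\setminus Z$ and those edges of $F$ that have no end in $Z$. For $F\subseteq Y$, the \emph{boundary} of $F$ in $Y$ is $\partial_YF=V(F)\cap V(Y\setminus F)$. We write $\partial F$ for $\partial_{E(G)}F$. The function $F\mapsto|\partial F|$ is submodular.

\paragraph{Graph minors.}
By the Graph Minor Theorem \cite{RS04}, a minor-closed class $\cG$ has finitely many minimal excluded minors. A minimal model of a fixed minor is a subdivision of a graph of bounded size. Hence there is a finite list $\cH$ of graphs such that $G\notin\cG$ if and only if $G$ contains a subdivision of a member of $\cH$. We also use the following result.

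\begin{theorem}[\cite{BRST91,Die95}]\label{thm:forest}
Let $T$ be a tree with $w$ vertices and let $G$ have pathwidth at least $w-1$. Then there is a vertex set $W$ such that $G[W]$ has a $T$ minor, and $G[W]$ has a path decomposition of width at most $w-1$ whose last bag contains every vertex of $W$ that has a neighbor outside $W$.
\end{theorem}

The existence of the minor is from \cite{BRST91}. The set $W$ comes from Diestel's proof \cite{Die95}, and is stated in this form in \cite{DJMM25}. In particular, a minor-closed class of unbounded pathwidth contains all forests. Conversely, a class of bounded pathwidth excludes some tree.

Call $F\subseteq E(G)$ \emph{$w$-thin} if its edges can be ordered so that every prefix $P$ has $|\partial P|\le w$.

\begin{lemma}\label{lem:thin}
If $G$ has pathwidth less than $w$, then $E(G)$ is $w$-thin and $|E(G)|\le wn$. If a minor-closed class $\cG$ excludes a tree with $w$ vertices and $G\notin\cG$, then $G$ has a $w$-thin edge set $F\notin\cG$.
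\end{lemma}
\begin{proof}
Given a path decomposition, order the edges by the first bag that contains both ends. The boundary of a prefix lies in the bag of its last edge. This proves thinness in the first claim, and the edge bound is standard. For the second claim, take $F=E(G)$ if $G$ has pathwidth less than $w$. Otherwise take $F=E(G[W])$ from \cref{thm:forest}. The same ordering works, because vertices with neighbors outside $W$ lie in the last bag.
\end{proof}

\paragraph{Demands.}
A \emph{linkage} is a set of vertex-disjoint paths, where a single vertex counts as a path. A \emph{demand} of size $d$ prescribes the ends of $d$ such paths; these ends are its \emph{terminals}. An edge set \emph{satisfies} the demand if it contains a linkage with these ends. A one-vertex path simply forbids the other paths to use that vertex. A demand is \emph{trivial} if all its paths have one vertex.

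\begin{lemma}\label{lem:split}
Let $F$ satisfy a demand $\Delta$ and be partitioned into $F^1,\dots,F^m$. Let $W$ contain the terminals of $\Delta$ and every vertex shared by two parts. There are demands $\Delta_i$ satisfied by $F^i$, with terminals in $W$ and at most $2|W|$ of them nontrivial, such that $\bigcup_iY^i$ satisfies $\Delta$ whenever each $Y^i\subseteq F^i$ satisfies $\Delta_i$.
\end{lemma}
\begin{proof}
Fix a linkage for $\Delta$. Take the maximal subpaths formed by its edges in $F^i$, and add a one-vertex path at each remaining vertex of $W$. Let $\Delta_i$ prescribe the ends of these paths. The ends lie in $W$, and the linkage has at most $2|W|$ edges at $W$, which bounds the number of nontrivial demands.

Paths in different parts can meet only in $W$. A vertex of $W$ that is not a terminal of $\Delta_i$ has both of its linkage edges in $F^i$, so it is a one-vertex path in every other $\Delta_{i'}$. Hence any linkages for the $\Delta_i$ concatenate to a linkage for $\Delta$.
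\end{proof}

\paragraph{Tests.}
We use the asymmetric bit check of \cite{GLX25}. To \emph{test} a pair, query it until the number of ones minus the number of zeros reaches $-a$ (negative) or $b$ (positive). Choose $a=O(1)$ and $b=O(\log n)$ with $\lambda^{-a}\le\frac12$ and $\lambda^{-b}\le n^{-3}$. By gambler's ruin, a test of a non-edge costs $O(1)$ expected queries and is positive with probability at most $n^{-3}$. A test of an edge costs $O(\log n)$ expected queries and is positive with probability at least $\frac12$.

Our final algorithms stop after $O(n^2)$ queries, so they see a false positive with probability $O(1/n)$. We therefore analyze the idealized process in which false positives are ignored. For an edge $e$, let its \emph{delay} $L_e\ge1$ be the index of its first positive test. The delays are independent, and $\bP(L_e>t)\le2^{-t}$ for integers $t\ge 0$.

\section{Upper bounds}

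Fix $w$, and let $c=5w$. Let $C$ be a large integer constant.

\subsection{The algorithm}

\begin{definition}[Dead end]\label{def:dead}
A \emph{dead end} of order $h\ge1$ in an edge set $Y$ consists of a vertex set $Z$ with $|Z|\le c$, an integer $j$, and disjoint nonempty sets $K_0,\dots,K_h\subseteq Y$, none containing an edge with both ends in $Z$. With $U_i=K_0\cup\dots\cup K_i$, we require the following.
\begin{enumerate}[label=(D\arabic*)]
\item $K_i-Z$ and $U_i-Z$ are connected for $1\le i\le h$.
\item $|\partial_YU_i|\le c$ for all $i$. For $i<h$, every edge of $Y$ with an end in $V(U_i)\setminus Z$ belongs to $U_{i+1}$.
\item $|K_i|\ge|U_{i-1}|$ for $1\le i\le h$.
\item For $1\le i<h$, the graph $K_i-Z$ contains $j$ disjoint paths from $V(K_{i-1})$ to $V(K_{i+1})$, and $|Z\setminus V(K_i)|<j$.
\end{enumerate}
The \emph{size} of the dead end is $|U_h|$, and its \emph{tip} is $V(K_0)\setminus Z$.
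\end{definition}

For example, the end of a long path gives a dead end with $Z=\emptyset$ and $j=1$. A long ladder with one rail edge missing gives one with $j=2$ and $|Z|=1$.

The algorithm maintains an effort $\ell(v)$ for each vertex. Each pair $uv$ is tested until it is positive or has been tested $\max\{\ell(u),\ell(v)\}$ times in total. The set $Y$ consists of the pairs found positive, and is updated whenever an effort is raised.

\begin{quote}
\textsc{Discover}
\begin{enumerate}
\item Set $\ell(v)=C$ for every vertex $v$.
\item For stages $t=1,\dots,\lceil 2\log_2n\rceil$: while $Y$ has a dead end of size at most $2^t$, of some order $h$, whose tip contains a vertex $v$ with $\ell(v)<C(h+1)$, raise $\ell(v)$ to $C(h+1)$.
\item Return $Y$.
\end{enumerate}
\end{quote}
By (D3), orders are $O(\log n)$, so the procedure terminates.

\begin{theorem}\label{thm:discover}
For all $w,d$ and $\epsilon>0$, the following hold when $C$ is large enough.
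\begin{enumerate}[label=(\alph*)]
\item Let $G$ be any graph, and fix a demand of size at most $d$ that is satisfied by a $w$-thin edge set of $G$. The output $Y$ satisfies it with probability at least $1-\epsilon$.
\item If $G$ has pathwidth less than $w$, then $\bE\sum_v\ell(v)=O(n)$, and the expected number of queries is $O(n^2)$.
\end{enumerate}
\end{theorem}

Call $Y\subseteq E(G)$ \emph{$s$-stable} if it contains
\begin{itemize}
\item every edge with $L_e\le C$, and
\item for each dead end of $Y$ of size at most $s$ and order $h$, every edge with $L_e\le C(h+1)$ that has an end in the tip.
\end{itemize}
The set $Y$ is $2^t$-stable at the end of stage $t$, and $1$-stable after step 1.

\subsection{Ropes and bundles}

\begin{definition}[Decomposition]
A \emph{decomposition} is a rooted tree whose nodes are nonempty edge sets of $G$. The leaves are single edges. Every other node $F$ is partitioned by its children, and is of one of two kinds.
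\begin{itemize}
\item A \emph{bundle} has a vertex set $Z_F$ with $|Z_F|\le c$ that contains the boundary of every child.
\item A \emph{rope} has ordered children $F_1,\dots,F_T$, called \emph{cells}, and disjoint vertex sets $A,S_0,\dots,S_T$. The \emph{cuts} $S_i$ have a common size $j\ge1$, with $|A|+2j\le c$. For every cell:
\begin{enumerate}[label=(R\arabic*)]
\item $\partial F_i\subseteq A\cup S_{i-1}\cup S_i\subseteq V(F_i)$, and $V(F_i)$ meets no other cut. If $i<T$, all edges of $G$ at $S_i$ lie in $F_i\cup F_{i+1}$.
\item $F_i-A$ is connected, and no edge of $F_i$ has both ends in $A$.
\item $F_i-A$ contains $j$ disjoint paths from $S_{i-1}$ to $S_i$.
\end{enumerate}
\end{itemize}
\end{definition}

The next lemma combines two known ideas: linked decompositions \cite{Tho90,Lag98}, and factorizations of bounded height \cite{Sim90}, which Boja\'nczyk and Pilipczuk \cite{BP16} applied to path decompositions.

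\begin{lemma}\label{lem:decomp}
Every nonempty $w$-thin set is the root of a decomposition whose height is bounded in terms of $w$.
\end{lemma}
\begin{proof}
Among the orderings $e_1,e_2,\dots$ that witness thinness, choose one minimizing $\sum_r|X_r|$, where $P_r=\{e_1,\dots,e_r\}$ and $X_r=\partial P_r$. Write $(s,t]$ for $P_t\setminus P_s$.

\paragraph{Step 1.} We show that $(s,t]$ contains $\min_{s\le r\le t}|X_r|$ disjoint paths from $X_s$ to $X_t$. Choose $F$ with $P_s\subseteq F\subseteq P_t$ minimizing $|\partial F|$. If the claim fails, Menger's theorem gives $|\partial F|<|X_r|$ for all $s\le r\le t$. Reorder $(s,t]$ by putting the edges of $F$ first, keeping the relative order otherwise. The new prefix ending at $e_r$ is $P_r\cap F$ or $P_r\cup F$. By submodularity and the choice of $F$, its boundary has size at most $|X_r|$. One of these prefixes is $F$ itself, so the sum strictly decreases, a contradiction.

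\paragraph{Step 2.} Say that $F$ \emph{fits} $(s,t]$ if $F\subseteq(s,t]$ and $\partial F\subseteq X_s\cup X_t$. Its intersection with any subinterval then fits that subinterval. We show that every nonempty fitting set has a decomposition of bounded height. Empty children are omitted throughout.

The case $t=s+1$ is a leaf. Otherwise we use downward induction on $j=\min_{s<r<t}|X_r|\le w$. Let $r_0<\dots<r_m$ be the positions attaining the minimum, and call the intervals $(r_{i-1},r_i]$ \emph{atoms}. The induction hypothesis covers the atoms, $(s,r_0]$ and $(r_m,t]$. A set fitting $(s,t]$ is a bundle of its intersections with $(s,r_0]$, $(r_0,r_m]$ and $(r_m,t]$. So it suffices to treat sets that fit a union $J$ of consecutive atoms.

\paragraph{Step 3.} By Step 1 there are $j$ disjoint paths from $X_{r_0}$ to $X_{r_m}$ in $(r_0,r_m]$, which we call \emph{strands}. Each $X_{r_i}$ consists of one vertex of each strand, and a strand passes through the atoms in order. The \emph{signature} of $J$ records
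\begin{itemize}
\item which strands \emph{move}, that is, have an edge in $J$, and
\item which pairs of strands are \emph{joined} by a path in $J$ with no internal vertex on a strand.
\end{itemize}
A joining path lies in one atom, so the signature of $J$ is the union of the signatures of its atoms. We induct on the size of the signature, which is at most $w^2$.

Cut $J$ greedily from the left into minimal nonempty unions of atoms $J_1,\dots,J_k$ with the same signature as $J$, and a remainder $J'$. The remainder is empty or has a smaller signature. Each $J_i$ is an atom together with an interval that is empty or has a smaller signature. So sets fitting $J_i$ or $J'$ have decompositions of bounded height.

The strands that do not move are single vertices in $J$. Let $A_0$ be the set of these vertices. Partition the moving strands into the connected components of the relation ``joined''. For a component $Q$, the parts of its strands in $J_i$ lie in a single component of $J_i-A_0$, which meets no other strand. Let $F_i^Q$ consist of the edges of $J_i$ with an end in that component. Let $D_i$ consist of the edges of $J_i$ that lie in no $F_i^Q$. These sets fit $J_i$, and $\partial D_i\subseteq A_0$.

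If $k\ge3$, then $F_2^Q,\dots,F_{k-1}^Q$ are the cells of a rope. Its set $A$ consists of the vertices of $A_0$ joined to a strand of $Q$. Its cuts consist of the vertices of the strands of $Q$ at the borders between consecutive $J_i$. They are disjoint because these strands move in every $J_i$.

Now let $F$ fit $J$. After $A$ is deleted, each of these ropes is connected. It also avoids the two sets $X_r$ at the ends of $J$, because its strands move in $J_1$ and $J_k$. So it avoids $\partial F$, and the rope is contained in $F$ or disjoint from $F$. Hence $F$ is a bundle whose children are some of these ropes, the sets $F\cap D_i$ for $1<i<k$, and the intersections of $F$ with $J_1$, $J_k$ and $J'$. For $Z_F$ take the union of the at most five sets $X_r$ at the ends of $J_1$, $J_k$ and $J'$.
\end{proof}

\subsection{Finding linkages}

Fix a decomposition. A \emph{guarantee} for a demand $\Delta$ on a node $F$ is a random variable $M\ge0$ that depends only on the delays in $F$, such that for every $|F|$-stable $Y$,
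\[
(Y\cap F)\cup\{e\in F:L_e\le M\}\quad\text{satisfies }\Delta .
\]
If $M=0$, then $Y\cap F$ itself satisfies $\Delta$. Note that a guarantee holds whatever happens outside $F$. Guarantees on disjoint nodes are independent.

\begin{lemma}\label{lem:guarantee}
For all $q,d$ there are $\Gamma\ge1$ and $\alpha>0$ such that the following holds for all large $C$. Every demand of size at most $d$ that is satisfied by a node of height at most $q$ has a guarantee $M$ with
\begin{equation}\label{eq:tail}
\bP(M>m)\le\Gamma\,2^{-\alpha\max\{m,C\}}\qquad\text{for all }m\ge0.
\end{equation}
\end{lemma}

We prove this by induction on $q$. A bound of the form \eqref{eq:tail} is preserved, with different constants, by taking the maximum of boundedly many variables. Trivial demands have guarantee $0$. For a leaf $e$, take $M=L_e$ if $L_e>C$, and $M=0$ otherwise. For a bundle, apply \cref{lem:split} with $W$ equal to $Z_F$ together with the terminals, and take the maximum of the guarantees of the children.

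For the rest of this subsection, $F$ is a rope, and the lemma holds for its cells.

\subsubsection{Crossing the cells}

A cell $F_i$ is \emph{linked} in $Y$ if $(Y\cap F_i)-A$ contains $j$ disjoint paths from $S_{i-1}$ to $S_i$. Let $M_i$ be a guarantee for one fixed linkage from (R3), with one-vertex paths at $A$.

Fix a vertex $s_i\in S_i$. An edge $f\in F_i$ is \emph{secured} if $L_f\le C$ and the guarantee is $0$ for a path in $F_i-A$ from $s_i$ to a fixed end of $f$ outside $A$. The cell is \emph{sound} if at least half of its edges are secured, and the guarantees are $0$ for
\begin{itemize}
\item a path avoiding $A$ from $s_i$ to each vertex of $S_{i-1}\cup S_i$, and
\item a path from $s_i$ to each $a\in A$ that avoids the rest of $A$.
\end{itemize}
By (R1) and (R2), $F_i$ satisfies all these demands. By \eqref{eq:tail} and Markov's inequality, each cell is unsound with probability at most $\delta$, where $\delta\to0$ as $C\to\infty$.

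If $F_i$ is sound and $Y$ contains an $|F_i|$-stable set, then $S_{i-1}\cup S_i$ lies in one component of $(Y\cap F_i)-A$, which we call the \emph{core}. The edges of $Y\cap F_i$ that meet the core make up at least half of $F_i$, and every vertex of $A$ is an end of one of them.

An interval of cells is \emph{sound} if sound cells carry at least half of its mass. By Markov's inequality, this fails with probability at most $2\delta$.

\begin{lemma}\label{lem:tip}
Let $J$ be an interval of cells, and let $Y$ be $|J|$-stable. Suppose that $F_b\subseteq J$ is not linked in $Y$. Then $M_b>C$.

Suppose further that $W_1,\dots,W_g\subseteq J$ are disjoint sound intervals on one side of $F_b$, listed from nearest to farthest. Assume that all cells on this side up to and including $W_g$ are linked, and that each $W_i$ has at least half as much mass as $F_b$ and the cells between $W_i$ and $F_b$ together. Then $M_b>Cg/7$.
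\end{lemma}
\begin{proof}
Some edge with $L_e\le M_b$ is missing from $Y$, so $M_b>C$. We may thus assume that $h=\lfloor(g-1)/7\rfloor\ge1$ and that the intervals are on the left. By Menger's theorem, a set $X\subseteq V(F_b)\setminus A$ with $|X|<j$ separates $S_{b-1}$ from $S_b$ in $(Y\cap F_b)-A$. Put $Z=A\cup X$.

Let group $0$ consist of the cells from $W_1$ to $F_b$ inclusive. For $1\le i\le h$, let group $i$ consist of the cells to the left of $W_{7i-6}$, up to and including $W_{7i+1}$. The linked cells give $j$ disjoint paths in $Y$ from the far cut of group $h$ to $S_{b-1}$, which we again call strands. They can meet $Z$ only in $S_{b-1}$.

Restrict $Y$ to the groups and delete $Z$. Since each group $i\ge1$ contains a sound cell, the far cut of group $h$ lies in a single component $D$. It contains the strands apart from $X$, and it avoids $S_b$. Let $K_i$ be the set of edges of $Y$ in group $i$ that have an end in $D$. We check that this is a dead end.

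A vertex of $D$ in group $i\ge1$ is connected within the group to a cut at its border, hence to a strand. The strands are connected within the group by a core. So $K_i-Z$ is connected. Every vertex of $U_i-Z$ is connected within $U_i-Z$ to the far cut of group $i$, and (D1) follows. The boundary $\partial_YU_i$ lies in $Z$ and this cut, and for $i<h$ the edges of $Y$ at this cut lie in $U_{i+1}$. This gives (D2). The strands give the paths in (D4), and $Z\setminus V(K_i)=X$ for $i\ge1$.

For (D3), let $\mu_i$ be the mass of the cells from $W_i$ to $F_b$ inclusive. By assumption, $\mu_i\ge\frac32\mu_{i-1}$ and $|W_i|\ge\mu_i/3$. Soundness gives
\[
|K_i|\ge|W_{7i+1}|/4\ge\mu_{7i+1}/12\ge\mu_{7i-6}\ge|U_{i-1}|,
\]
since $(3/2)^7>12$.

Adding the edges of $F_b$ with $L_e\le M_b$ makes $F_b$ linked. One of the resulting $j$ paths avoids $X$. It starts in the tip and ends outside $D$. Its first edge $e\notin Y$ therefore has an end in the tip. By stability, $M_b\ge L_e>C(h+1)\ge Cg/7$.
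\end{proof}

\begin{lemma}\label{lem:cross}
For each interval $J$ of cells there is a random variable $M_J\ge0$, depending only on the delays in $J$, such that for every $|J|$-stable $Y$, all cells of $J$ are linked in $Y\cup\{e\in J:L_e\le M_J\}$. It satisfies a bound of the form \eqref{eq:tail}, and
\begin{equation}\label{eq:gain}
\bP(M_J>0)\le2\max_{F_i\subseteq J}|F_i|^2/|J|^2 .
\end{equation}
\end{lemma}
\begin{proof}
We build a binary search tree on $J$, and call its vertices \emph{ranges}. The root is $J$. If a range can be cut into two intervals that each have at least a third of its mass, these are its children. Otherwise some cell has less than a third of the mass on each side of it. The range \emph{owns} this cell, and the nonempty sides are its children. Each cell is owned by exactly one range, and a child has at most two thirds of the mass of its parent.

Let $\cD$ be a nonempty set of cells. The ranges that meet $\cD$ form a subtree, say with $s$ ranges. Call such a range \emph{plain} if it owns no cell of $\cD$ and exactly one child meets $\cD$. Its \emph{wing} is the rest of the range outside this child. We assign the wing to the nearest cell of $\cD$ in the child. The wings are disjoint from each other and from $\cD$. Every leaf of the subtree owns a cell of $\cD$, so
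\[
s\le2|\cD|+\#\text{wings}.
\]
Let $g_b$ be the number of sound wings assigned to $F_b$. Call $\cD$ \emph{plausible} if $M_b>C\max\{1,g_b/14\}$ for every $F_b\in\cD$. Let $M_J$ be the largest $M_b$ over all cells in plausible sets, or $0$ if there is no plausible set.

Let $Y$ be $|J|$-stable, and suppose that its set $\cD$ of unlinked cells in $J$ is nonempty. At least half of the sound wings assigned to $F_b$ lie on one side of it, and they satisfy the hypotheses of \cref{lem:tip}. So $\cD$ is plausible, which proves the first claim.

A \emph{record} consists of a subtree containing the root, with each range labeled ``owns a cell of $\cD$'', ``has a sound wing'' or ``neither''. It determines $\cD$ and which wings are sound. There are at most $12^s$ records with $s$ ranges. Let $\Gamma,\alpha$ be the constants for the variables $M_b$, and put
\[
\theta=\max\{2\delta,\ \Gamma2^{-\alpha C/15}\},
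\]
which tends to $0$ as $C\to\infty$. Since $\max\{1,g/14\}\ge(1+g)/15$, the condition on $M_b$ has probability at most $\theta^{1+g_b}$. Each unsound wing has probability at most $\theta$. These events concern disjoint sets of cells. So a given record describes a plausible set with probability at most $\theta^{|\cD|+\#\text{wings}}\le\theta^{s/2}$.

Let $m'=\max\{m,C\}$. If $M_J>m$, then some plausible set has a cell with $M_b>m'$. Bounding a minimum by the geometric mean, we get, for large $C$,
\[
\bP(M_J>m)\le\sum_{s\ge1}12^s\min\{\theta^{s/2},\,s\Gamma2^{-\alpha m'}\}\le\sqrt\Gamma\,2^{-\alpha m'/2}.
\]

Finally, let $\mu$ be the largest mass of a cell in $J$. A range that owns a cell has mass less than $3\mu$. A range that owns no cell passes at least a third of its mass to each child. Hence every record has $s\ge\log_3(|J|/\mu)$. For large $C$ we have $12\sqrt\theta\le1/9$, and summing $9^{-s}$ over these $s$ gives \eqref{eq:gain}.
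\end{proof}

\subsubsection{General demands on a rope}

We now finish the proof of \cref{lem:guarantee}. The counting argument below follows Lagergren \cite{Lag98}.

First apply \cref{lem:split} to separate the boundedly many cells that contain a terminal outside $A$. This leaves boundedly many shorter ropes. So we may assume that all terminals lie in $A\cup S_0\cup S_T$.

Let $R_i=F_1\cup\dots\cup F_i$. For $Y'\subseteq R_i$, let $\tau_i(Y')$ be the set of demands with terminals in $A\cup S_0\cup S_i$ that $Y'$ satisfies. Its size is bounded in terms of $c$. If $i\geq2$ and $F_i$ is linked in $Y'$, then
\begin{equation}\label{eq:types}
|\tau_{i-1}(Y'\cap R_{i-1})|\le|\tau_i(Y'\cap R_i)|.
\end{equation}
Indeed, fix $j$ paths through the cell. Extend each path that ends in $S_{i-1}$ along one of them, and move each one-vertex path in $S_{i-1}$ to the corresponding vertex of $S_i$. This maps demands injectively.

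In particular, $|\tau_i(R_i)|$ is nondecreasing. Call $F_i$ \emph{special} if $i=1$ or $|\tau_i(R_i)|>|\tau_{i-1}(R_{i-1})|$. There are boundedly many special cells. Let $M$ be the maximum of the variable $M_F$ from \cref{lem:cross} and the guarantees of all demands that a special cell $F_i$ satisfies with terminals in $A\cup S_{i-1}\cup S_i$. Then $M$ satisfies a bound of the form \eqref{eq:tail}.

Let $Y$ be $|F|$-stable, and put $Y'=(Y\cap F)\cup\{e\in F:L_e\le M\}$. We show by induction that $\tau_i(Y'\cap R_i)=\tau_i(R_i)$. For $i=1$ this holds by the choice of $M$. At the other special cells it follows from \cref{lem:split}, applied to $R_{i-1}$ and $F_i$. At the remaining cells, the left side is a subset of the right side, and \eqref{eq:types} shows that it is no smaller. The case $i=T$ shows that $M$ is a guarantee. This proves \cref{lem:guarantee}.

\begin{proof}[Proof of \cref{thm:discover}(a)]
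Decompose the thin set by \cref{lem:decomp}, and let $M$ be a guarantee for the demand at the root. The output is $n^2$-stable, and $\bP(M>0)\le\Gamma2^{-\alpha C}\le\epsilon$ for large $C$.
\end{proof}

\subsection{The number of queries}

Now let $G$ have pathwidth less than $w$, and fix a decomposition of $E=E(G)$ of bounded height. Let $\eta=1/(32c)$. A \emph{scale} is a power of two $B$ with $1\le B\le|E|$. For an edge $e$, let $F(e,B)$ be the lowest node containing $e$ that has mass greater than $\eta B$. When $B$ is understood, a child of mass at most $\eta B$ is \emph{small}.

In a bundle $F$, an edge $f$ \emph{hangs from} $z\in Z_F$ if the child containing $f$ has a path from $z$ to an end of $f$ that contains no other vertex of $Z_F$. The path may be a single vertex. Fix such an end. Say that $f$ is \emph{secured for $z$} if $L_f\le C$ and the guarantee for such a path is $0$. For large $C$, this has probability at least $\frac12$.

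\begin{definition}[Regular scale]
The scale $B$ is \emph{regular} for $e$ if $F=F(e,B)$ is not a leaf, $F(e,B/2)=F$, and the following holds.
\begin{itemize}
\item If $F$ is a bundle, then for each $z$ from which $e$ hangs, more than $3B$ edges in small children are secured for $z$.
\item If $F$ is a rope, then there is an interval of cells with mass at least $5B$ on each side of the cell containing $e$. Call the shortest such interval $J$ the \emph{window}. We require that all cells of $J$ are small, that its unsound cells have total mass at most $B/16$, and that $M_J=0$.
\end{itemize}
Let $\kappa(e)$ be the number of scales that are not regular for $e$.
\end{definition}

A window of small cells has mass at most $11B$. If $B$ is regular and $Y$ contains an $11B$-stable set, then all cells of the window are linked in $Y$, and its sound cells have cores.

\begin{lemma}\label{lem:packing}
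$\bE\sum_e\kappa(e)=O(n)$.
\end{lemma}
\begin{proof}
For each edge, the first two conditions exclude $O(1)$ scales, because the height is bounded. Fix a non-leaf node $F$. We show that the last condition fails for $O(|F|)$ pairs $(e,B)$ with $F(e,B)=F$, in expectation. This suffices, since the masses of all nodes sum to $O(|E|)=O(n)$. In such a pair, $e$ lies in a small child and $B<|F|/\eta$. The sum of these scales is $O(|F|)$.

Suppose that $F$ is a bundle. Fix $B$ and $z\in Z_F$, and let $r$ be the number of edges in small children that hang from $z$. If $r\le12B$, then $z$ is responsible for at most $12B$ failures. Otherwise, the number of these edges secured for $z$ has mean at least $r/2$. Its variance is at most $\eta Br$, by independence between children. By Chebyshev's inequality it is at most $3B$ with probability $O(B/r)$. In both cases we expect $O(B)$ failures.

Suppose that $F$ is a rope. A window is missing or contains a large cell only if $e$ is within mass $O(B)$ of an end of the rope or of a large cell. Each end and each large cell thus causes $O(B)$ failures. A cell $F_i$ is large only when $B<|F_i|/\eta$, so the total over all scales is $O(|F|)$.

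Now consider a window $J$ of small cells. For large $C$, the expected mass of its unsound cells is at most $11\delta B\le B/32$. By Chebyshev's inequality and \eqref{eq:gain}, the window fails with probability
\[
O\Big(\sum_{F_i\subseteq J}|F_i|^2/B^2\Big).
\]
Each small cell lies in such windows for only $O(B)$ edges $e$. So the expected number of these failures is at most a constant times
\[
\sum_i\ \sum_{B\ge|F_i|/\eta}|F_i|^2/B=O(|F|).\qedhere
\]
\end{proof}

The \emph{scale of} a nonempty edge set $U$ is the scale $B$ with $B\le|U|<2B$.

\begin{lemma}\label{lem:rigid}
Consider a dead end of order $h$ in $Y$, an edge $e\in K_0$, and an index $i$ with $1\le i\le h-3$. Let $B_l$ be the scale of $U_l$, and suppose that $Y$ contains an $11B_{i+3}$-stable set. Then some scale between $B_i$ and $B_{i+3}$, inclusive, is not regular for $e$.
\end{lemma}
\begin{proof}
Suppose that all these scales are regular. Then they have the same node $F=F(e,B)$. We repeatedly use the following observation. If a connected subgraph of $Y$ meets $V(U)$ but not $\partial_YU$, then all edges of $Y$ at its vertices belong to $U$.

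\paragraph{Case 1: $F$ is a bundle.}
The graph $U_i-Z$ is connected, and $U_i$ is larger than the child containing $e$. Walk in $U_i-Z$ from an end of $e$ to an end of an edge outside this child. The walk meets $Z_F$, and $e$ hangs from the first vertex $z\in Z_F$ on it. By (D2), all edges of $Y$ at $z$ lie in $U_{i+1}$.

At most $c$ children contain a vertex of $\partial_YU_{i+1}\setminus Z_F$. In every other child that is small at scale $B_{i+1}$, all edges secured for $z$ belong to $U_{i+1}$. Hence $|U_{i+1}|>3B_{i+1}-c\eta B_{i+1}>2B_{i+1}$, a contradiction.

\paragraph{Case 2: $F$ is a rope.}
Let its cuts have size $j^*$, and let $j$ be the parameter of the dead end. We will show both $j\le j^*$ and $j^*<j$.

\emph{The dead end stays in the window.}
For $i\le l\le i+3$, the set $V(U_l)$ cannot meet every core on one side of the cell of $e$ in the window at scale $B_l$. Indeed, a vertex lies in at most two cores, so at most $2c$ cores meet $\partial_YU_l$. By the observation we would get
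\[
|U_l|\ge\tfrac12\big(5B_l-B_l/16-2c\eta B_l\big)>2B_l .
\]
If $V(U_{i+2})\setminus Z$ contained a vertex of $A$, then $V(U_{i+3})$ would meet every core, by (D2). So $U_{i+2}-Z$ avoids $A$. For $i\le l\le i+2$, the graph $U_l-Z$ is connected and contains an end of $e$. If it reached an outermost cut of the window at scale $B_l$, it would meet all cuts, and so all cores, on that side. Hence it lies strictly between the outermost cuts, and $U_l$ is contained in this window.

\emph{Each $K_l$ has a private cut.}
Let $i\le l\le i+2$. By (D3), $|K_l|\ge B_l/2$. So the cells strictly between the first and last cells that contain an edge of $K_l$ have mass at least $B_l/2-2\eta B_l$. Unsound cells account for at most $B_l/16$ of this. The set $Z\cup\partial_YK_l$ has at most $3c$ vertices, and the cells containing one of them outside $A$ account for at most $6c\eta B_l=3B_l/16$. Some cell remains.

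The connected graph $K_l-Z$ passes through the cuts of that cell, so the observation applies to its core. We obtain a cut that avoids $Z$ and at which all edges of $Y$ belong to $K_l$. Let $S_{t_0},S_{t_1},S_{t_2}$ be such cuts for $K_i,K_{i+1},K_{i+2}$. For $l'\le i+2$ with $l'\ne l$, the set $V(K_{l'})$ avoids the private cut of $K_l$.

\emph{Proof that $j\le j^*$.}
By symmetry, assume $t_1<t_0$. By (D1) and (D2), the graph $(K_{i+1}\cup K_{i+2})-Z$ is connected. It avoids $S_{t_0}$, so it lies strictly to the left of $S_{t_0}$. The connected graph $U_{i+1}-Z$ contains $S_{t_1}$ and $S_{t_0}$ and avoids $S_{t_2}$. Therefore $t_2<t_1<t_0$. Thus $K_i-Z$ and $K_{i+2}-Z$ lie on opposite sides of $S_{t_1}$. The $j$ disjoint paths in $K_{i+1}-Z$ given by (D4) all meet this cut, so $j\le j^*$.

\emph{Proof that $j^*<j$.}
All cells of the window at scale $B_i$ are linked. So $Y$ has $j^*$ disjoint paths that avoid $A$ and run from $S_{t_0}$ to the right end of this window. On each path, let $z$ be the first vertex outside $V(U_i)\setminus Z$. It lies strictly to the right of $S_{t_0}$, and by (D2) it belongs to $V(U_{i+1})$.

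Every edge of $K_{i+1}$ has an end in $K_{i+1}-Z$, which lies strictly to the left of $S_{t_0}$. Hence $z\notin V(K_{i+1})$. It follows that $z\in V(U_i)$, and so $z\in Z$. This gives $j^*$ vertices of $Z\setminus V(K_{i+1})$, and (D4) gives $j^*<j$.
\end{proof}

\begin{proof}[Proof of \cref{thm:discover}(b)]
Suppose that $\ell(v)$ is raised in stage $t$ because of a dead end of order $h$. Let $e\in K_0$ be an edge at $v$. The current set $Y$ contains a $2^{t-1}$-stable set. By (D3), the sets $U_1,\dots,U_{h-5}$ have distinct scales, all at most $2^{t-5}$.

By \cref{lem:rigid}, a run of consecutive regular scales contains at most three of them. There are at most $\kappa(e)+1$ maximal runs, so $h-5\le\kappa(e)+3(\kappa(e)+1)$. Since each edge has two ends,
\[
\sum_v\ell(v)\le Cn+2C\sum_e(4\kappa(e)+9).
\]
The expectation is $O(n)$ by \cref{lem:packing}.

There are at most $n\sum_v\ell(v)$ tests of non-edges, each costing $O(1)$ expected queries. Each of the $O(n)$ edges is tested at most twice in expectation, at an expected cost of $O(\log n)$ per test. The total is $O(n^2)$.
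\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of the upper bound in \cref{thm:main}(i)]
Let $\cG$ exclude a tree with $w$ vertices. Run \textsc{Discover}. Reject if it tries to make more than $Kn^2$ queries, where $K$ is a large constant. Otherwise accept if and only if $Y\in\cG$.

If $G\in\cG$, then every subgraph of $G$ is in $\cG$, and $G$ has pathwidth less than $w$ by \cref{thm:forest}. By \cref{thm:discover}(b) and Markov's inequality, we reject with probability at most $\frac1{10}$.

If $G\notin\cG$, then by \cref{lem:thin} some $w$-thin set contains a subdivision of a graph $H\in\cH$. Remove the boundedly many edges at its branch vertices. What remains is a linkage of bounded size, in which the branch vertices are one-vertex paths. For large $C$, with probability at least $\frac9{10}$, the full run of \textsc{Discover} finds all the removed edges and satisfies the demand of this linkage, by \cref{thm:discover}(a). Then its output contains a subdivision of $H$, and we reject whether or not the run is cut short.

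False positives add $O(1/n)$ to both error probabilities.
\end{proof}

\begin{proof}[Proof of the $O(n^2)$ bound in \cref{thm:conn}]
For $s$-$t$ Connectivity, apply \cref{thm:discover} to the demand consisting of one $s$-$t$ path, again stopping after $Kn^2$ queries.

For Graph Connectivity, maintain a set $R$ of vertices known to be connected to a fixed vertex, and let $W$ be its complement. In each round, with fresh tests, run \textsc{Discover} on $G[W]$ with $d=1$ and $\epsilon=\frac18$. Then, for each $v\in W$, test each pair between $v$ and $R$ three times, stopping at the first positive test. Move to $R$ all vertices now known to be connected to it. A round costs $O(n|W|)$ expected queries.

If $G$ is connected, then each $v\in W$ has a path in $G[W]$ to a neighbor of $R$. So it stays in $W$ with probability at most $\frac14$, and the expected total cost is $O(n^2)$. Answer ``connected'' if and only if $W$ becomes empty within $Kn^2$ queries. If $G$ is disconnected, only a false positive can cause an error.
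\end{proof}

\section{Lower bounds}

The $O(n^2\log n)$ upper bounds follow by repetition, so only the lower bounds remain. For \cref{thm:main}(i), fix a graph $H\notin\cG$. The complete graph $K_n$ contains $\Omega(n^2)$ edge-disjoint copies of $H$, and the empty graph is in $\cG$. So the block sensitivity is $\Omega(n^2)$, which is a lower bound even without noise \cite{Nis91}.

\subsection{A local lower bound}

Fix an algorithm with error probability at most $\frac13$. Let $Q(y,e)$ be the expected number of queries that it makes to the pair $e$ on input $y$.

\begin{lemma}\label{lem:star}
Let $D$ be a set of at least $12^4$ edges of a graph $x$, such that for each $e\in D$ the correct answers on $x$ and $x-e$ differ. Then
\[
\frac1{|D|}\sum_{e\in D}Q(x-e,e)\ge\frac{\log|D|}{8\log\lambda}.
\]
\end{lemma}
\begin{proof}
Let $k=\lfloor\log|D|/(2\log\lambda)\rfloor$. Run the algorithm on $x$. Let $\rho_e$ be the likelihood ratio, of $x-e$ against $x$, of the first at most $k$ answers about $e$. It evolves as a martingale with mean $1$, bounded by $\lambda^k\le\sqrt{|D|}$. A query changes at most one $\rho_e$, so $\rho_e\rho_{e'}$ is also a martingale for $e\ne e'$. Hence the final values are uncorrelated, and their average $\bar\rho$ has variance at most $|D|^{-1/2}$.

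Let $\mathcal E$ be the event that the algorithm gives the answer that is wrong for $x$, and let $N_e$ count its queries to $e$. Then
\[
\frac1{|D|}\sum_{e\in D}\bP_{x-e}(\mathcal E,\ N_e\le k)\le\bE_x[\bar\rho\,\mathbf 1_{\mathcal E}]\le\frac13+|D|^{-1/4}.
\]
Since $\bP_{x-e}(\mathcal E)\ge\frac23$, the average of $\bP_{x-e}(N_e>k)$ is at least $\frac14$. So the average of $Q(x-e,e)$ is at least $(k+1)/4$.
\end{proof}

\subsection{Unbounded pathwidth}

\begin{proof}[Proof of the lower bound in \cref{thm:main}(ii)]
The class $\cG$ contains all trees. Every graph is a minor of a connected cubic graph, so some connected cubic graph $H$ is not in $\cG$. Let $r=|E(H)|-|V(H)|+1$.

Let $T$ be a uniform spanning tree of $K_n$, and let $e_1,\dots,e_r$ be independent uniform pairs of vertices. Put $G_i=T\cup\{e_1,\dots,e_i\}$. By the forest form of Cayley's formula \cite{Moo70}, $T$ contains a given tree on $m$ vertices with probability $mn^{1-m}$.

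\paragraph{Step 1.} We show that $\bP(G_r\notin\cG)=\Omega(1)$, by a standard computation (compare \cite{Ald91}). Take a spanning tree of $H$, and cut each of the other $r$ edges into two pendant edges. This gives a tree $H'$ with $2r$ leaves and $4r-3$ edges. With probability $1-o(1)$, the $2r$ ends of $e_1,\dots,e_r$ are distinct. Identify them with the leaves of $H'$, so that each $e_i$ joins the two halves of a cut edge. The number of subdivisions of $H'$ in $K_n$ with these leaves and $m$ vertices is
\[
(n-2r)(n-2r-1)\cdots(n-m+1)\binom{m-2}{4r-4}.
\]
For $\sqrt n\le m\le2\sqrt n$ this is $\Omega(n^{m-2r}m^{4r-4})$. So $T$ contains one of them with probability $\Omega(m^{4r-3}n^{1-2r})=\Omega(n^{-1/2})$. These events are disjoint, because $T$ has at most one subtree with a given set of leaves. Summing over $m$ shows that $G_r$ contains a subdivision of $H$ with constant probability.

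\paragraph{Step 2.} Since $G_0\in\cG$, there is an index $i$ such that $G_{i-1}\in\cG$ and $G_i\notin\cG$ with probability $\Omega(1)$. The path in $T$ between two given vertices has $m$ vertices with probability at most $m/n$. So with probability $1-o(1)$, the graph $T\cup\{e_i\}$ has a cycle of length at least $n^{1/3}$ and contains none of $e_1,\dots,e_{i-1}$.

Condition on the graph $T\cup\{e_i\}$ and on $e_1,\dots,e_{i-1}$, and assume this event. Then $G_i$ is determined, $e_i$ is uniform on the cycle, and $G_{i-1}=G_i-e_i$. If $G_i\notin\cG$, let $D$ be the set of edges $e$ of the cycle with $G_i-e\in\cG$. In all other cases let $D=\emptyset$.

Overall, $e_i\in D$ with probability $\Omega(1)$. The probability that $e_i\in D$ and $|D|<n^{1/4}$ is at most $n^{-1/12}$. Under the conditioning, and given $e_i\in D$, the edge $e_i$ is uniform in $D$. So \cref{lem:star} gives
\[
\bE\,Q(G_{i-1},e_i)=\Omega(\log n).
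\]
But $e_i$ is a uniform pair independent of $G_{i-1}$. The left side is therefore the expected total number of queries on $G_{i-1}$, divided by $\binom n2$.
\end{proof}

\subsection{Connectivity on forests}

\begin{proof}[Proof of the lower bound in \cref{thm:conn}]
The class contains all forests. Let $\cY$ be the set of spanning forests with two components, each having at least $n/3$ vertices, that separate $s$ from $t$. By the formulas of Cayley and Stirling,
\[
|\cY|=\sum_{n/3\le k\le2n/3}\binom{n-2}{k-1}k^{k-2}(n-k)^{n-k-2}=\Theta(n^{n-7/2}).
\]
For a spanning tree $T$, let $D(T)=\{e\in T:T-e\in\cY\}$. Deleting such an edge changes the answer to both problems. We have
\[
\sum_T|D(T)|=\Theta(n^2|\cY|)=\Theta(n^{n-3/2}),
\]
and trees with $|D(T)|<n^{1/4}$ contribute at most $n^{n-7/4}$ to this sum. By \cref{lem:star},
\[
\sum_{y\in\cY}\sum_eQ(y,e)\ge\sum_T\sum_{e\in D(T)}Q(T-e,e)=\Omega(|\cY|\,n^2\log n).
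\]
So some forest in $\cY$ requires $\Omega(n^2\log n)$ queries in expectation.
\end{proof}

\end{document}
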